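\documentclass[12pt]{amsart}
\usepackage[left=3cm,right=3cm,bottom=2cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\bH{\overline{\mathcal{H}}}
\def\J{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\R{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\T{\mathcal{T}}
\def\bT{\overline{\mathcal{T}}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\Hom{\operatorname{Hom}}
\def\coker{\operatorname{coker}}
\def\im{\operatorname{im}}
\def\md{\operatorname{mod}}
\def\proj{\operatorname{proj}}
\def\Fac{\operatorname{Fac}}
\def\Sub{\operatorname{Sub}}
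\def\Filt{\operatorname{Filt}}

\begin{document}

\title{Finite Hom-configurations as rigid objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite maximal Hom-free sets of modules, also known as maximal finite semibricks, for every finite dimensional algebra over the algebraic closure of a finite field. They are in bijection with an explicit class of rigid two-term complexes. In particular, such a set generates a functorially finite torsion class, its members are stable for a common weight, and it has at most as many members as there are simple modules. Over an arbitrary algebraically closed field we prove the same for sets whose members have finitely many submodules.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $K$, with $n$ simple modules. A \textit{semibrick}, or Hom-free set, is a set of modules with endomorphism ring $K$ and no nonzero morphisms between distinct members. We call a semibrick a \textit{Hom-configuration} of $\md A$ if no other semibrick contains it.

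The terminology goes back to Riedtmann's work \cite{Riedtmann} on selfinjective algebras of finite representation type. For a Dynkin quiver $Q$, Coelho Sim\~oes \cite{CS1} related the maximal Hom-free sets in the orbit category $\C(Q)=\D^b(KQ)/\Sigma^2\tau$ to the sincere semibricks of $\md KQ$, to noncrossing partitions and to positive clusters. In \cite{CS2} she classified the maximal rigid objects of $\C(Q)$ in type $A$, and found them to be much less regular than the Hom-free ones. It is natural to ask how much of the regularity of maximal Hom-free sets survives for an arbitrary algebra. We study this question in the module category.

One part of the answer is given by $\tau$-tilting theory \cite{AIR}. Asai \cite{As1} showed that maximal rigid two-term complexes correspond to the \textit{left finite} semibricks, that is, those which generate a functorially finite torsion class. These have at most $n$ members. General semibricks are far less constrained. For example, Mousavand and Paquette \cite{MP} give algebras with $n=3$ and arbitrarily large semibricks of rigid modules, all with the same dimension vector. The closest earlier result on maximal semibricks is due to Asai \cite{As2}: every member of a finite Hom-configuration has an orbit whose closure is an irreducible component of the representation scheme. This does not bound the number of members, nor does it produce a rigid object.

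We prove that maximality is enough to bring a finite semibrick within the scope of $\tau$-tilting theory. Let $K$ be the algebraic closure of a finite field, and let $A$ be arbitrary. Then \textit{every finite Hom-configuration is the set of simple objects in the perpendicular category of a rigid two-term complex}, and we determine which complexes occur (Theorems \ref{main} and \ref{bijection}). Consequently, a finite Hom-configuration is left and right finite, and its dimension vectors are linearly independent. No assumption is made on the representation type, so this applies to all blocks of finite groups, for instance.

The main difficulty is to find a weight for which all the members of the configuration are stable. We obtain it as the length function of an abelian category, which is a quotient of a tilted heart. To see that this category has finite length, we show that none of its generating objects is a proper subquotient of itself, and then apply the pigeonhole principle. Once the weight is found, rigidity follows from a theorem of Asai--Iyama \cite{AI} and Fei \cite{Fei}. This last step is close to Asai's treatment of semistable torsion classes in \cite{As3}.

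The pigeonhole argument is the only reason for the restriction on $K$. It also works over any $K$ when the members of the configuration have finitely many submodules. We have not been able to treat all configurations over all algebraically closed fields.

The paper has four further sections. In Section \ref{secheart} we attach an abelian category to a finite Hom-configuration, and in Section \ref{secfamilies} we study pencils of morphisms in it. Section \ref{secclass} contains the classification. In Section \ref{secextend} we apply it to show that many semibricks can only be completed to infinite configurations.

\section{An abelian category attached to a Hom-configuration}\label{secheart}

We begin with some notation. Modules are finite dimensional left modules, $\Sigma$ is the shift of $\D^b(\md A)$, and ${}^\perp(-)$ and $(-)^\perp$ refer to the vanishing of $\Hom_A$.

Until further notice, $\cS=\{S_1,\dots,S_r\}$ is a finite Hom-configuration, and $M=S_1\oplus\dots\oplus S_r$. By \cite{Ringel}, $\W=\Filt\cS$ is a \textit{wide} subcategory, i.e., it is closed under kernels, cokernels and extensions, and its simple objects are the $S_i$. We have two torsion pairs
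\[
(\T,\F)=(\Filt\Fac M,\ M^\perp),\qquad (\T',\F')=({}^\perp M,\ \Filt\Sub M).
\]
A module in $\T$ is filtered by quotients of the $S_i$, and a module in $\F'$ is filtered by submodules of the $S_i$. We write $tX$ for the largest submodule of $X$ in $\T$. The duality $D=\Hom_K(-,K)$ sends $\cS$ to a Hom-configuration for $A^{op}$, and interchanges $\T$ with $\F'$ and $\T'$ with $\F$.

Maximality is used only through part (1) of the next lemma. The other parts are well known (cf. \cite{AP,MS}).

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\T'\cap\F=0$. Hence $\T'\subseteq\T$ and $\F\subseteq\F'$.
\item $\T\cap\F'=\W$.
\item If $X\in\T$ and $W\in\W$, then every morphism $X\to W$ has kernel in $\T$ and image in $\W$. In particular, every nonzero morphism $X\to S_i$ is surjective.
\item If $W\in\W$ and $Y\in\F'$, then every morphism $W\to Y$ has cokernel in $\F'$ and image in $\W$.
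\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $0\ne X\in\T'\cap\F$. Among the images of nonzero endomorphisms of $X$, choose one, $B$, of minimal dimension. Then every nonzero endomorphism of $B$ is invertible. Moreover $B\in\T'\cap\F$, since $B$ is both a quotient and a submodule of $X$. So $\cS\cup\{B\}$ is a larger semibrick, a contradiction. Now if $X\in\T'$, then $X/tX\in\T'\cap\F$, and so $X\in\T$. The second inclusion is dual.

Before proving the rest, we claim that a nonzero morphism $f\colon X\to S_i$ with $X\in\T$ is surjective, with kernel in $\T$. Choose a nonzero submodule $X_1\subseteq X$ which is a quotient of some $S_j$. If $f(X_1)\neq0$, then the composite $S_j\to S_i$ is an isomorphism. So $f$ splits, and $\ker f\simeq X/X_1\in\T$. Otherwise $f$ factors through $X/X_1$, and the claim follows by induction on the dimension.

(2) Clearly $\W\subseteq\T\cap\F'$. A nonzero module in $\T\cap\F'$ has a nonzero morphism to some $S_i$. By the claim this is surjective, with kernel in $\T\cap\F'$, and we conclude by induction.

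(3) The image lies in $\W$ by (2), so we may assume that the morphism is surjective. Then use the claim and induction on the length of $W$ in $\W$. Part (4) is dual.
\end{proof}

Consider the Happel--Reiten--Smal\o\ tilt \cite{HRS}
\[
\cH=\{L\in\D^b(\md A)\mid H^{-1}L\in\F,\ H^0L\in\T,\ H^iL=0\text{ for }i\ne-1,0\}.
\]
It is the heart of a bounded $t$-structure. The cohomology of a module $X$ with respect to this $t$-structure is
\begin{equation}\label{cohomology}
H^0_{\cH}(X)=tX,\qquad H^1_{\cH}(X)=\Sigma(X/tX).
\end{equation}
In what follows, $\ker$ and $\coker$ are always computed in $\md A$.

\begin{lemma}\label{heart}
The subcategory $\T$ is closed under subobjects in $\cH$, and $\W$ is a Serre subcategory of $\cH$. Let $\bH=\cH/\W$, and let $f\colon X\to Y$ be a morphism with $X,Y\in\T$. Then:
\begin{enumerate}
\item $f$ is a monomorphism in $\bH$ if and only if $\ker f\in\F'$.
\item $f$ is an epimorphism in $\bH$ if and only if $\ker f\in\T$ and $\coker f\in\W$.
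\item $f$ is an isomorphism in $\bH$ if and only if $\ker f,\coker f\in\W$.
\end{enumerate}
\end{lemma}
\begin{proof}
A monomorphism in $\cH$ is injective on $H^{-1}$, which gives the first assertion. The cone of $f$ has $H^{-1}=\ker f$ and $H^0=\coker f\in\T$. Hence the kernel of $f$ in $\cH$ is $t(\ker f)$, and its cokernel $Q$ in $\cH$ has
\[
H^{-1}Q=\ker f/t(\ker f),\qquad H^0Q=\coker f.
\]
By \ref{basic} (3), a nonzero morphism from an object of $\T$ to $S_i$ is therefore an epimorphism in $\cH$. So the $S_i$ are simple in $\cH$, and $\W$ is a Serre subcategory.

Since $\W,\F\subseteq\F'$ and $\T\cap\F'=\W$, we have $t(\ker f)\in\W$ if and only if $\ker f\in\F'$. This proves (1). The description of $Q$ gives (2), and (3) follows from (1), (2) and \ref{basic} (2).
\end{proof}

\section{Pencils of morphisms}\label{secfamilies}

In this section $K$ is still an arbitrary algebraically closed field. Let $O=K[z,h^{-1}]$, where $h\in K[z]$ and $h(0)\neq0$. By \textit{shrinking} $O$ we mean inverting another polynomial which does not vanish at $0$. A \textit{family} is an $A\otimes O$-module $Z$ which is free of finite rank over $O$. Its fibre at $\lambda\in K$, for $h(\lambda)\ne0$, is $Z_\lambda=Z/(z-\lambda)Z$. ``Almost all'' means all but finitely many.

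The first lemma says that $\T$ and $\F'$ are open, and that $\W$ is open and closed in each of them. It can be viewed as a version of Asai's theorem \cite{As2} for iterated extensions.

\begin{lemma}\label{open}
Let $Z$ be a family.
\begin{enumerate}
\item If $Z_0$ lies in $\T$, in $\F'$ or in $\W$, then $Z_\lambda$ lies in the same class for almost all $\lambda$.
\item If $Z_\lambda\in\W$ for almost all $\lambda$, and $Z_0$ lies in $\T$ or in $\F'$, then $Z_0\in\W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality and \ref{basic} (2), it is enough to treat the case $Z_0\in\T$. We use induction on the rank of $Z$.

The module $\Hom_{A\otimes O}(Z,M\otimes O)$ is the kernel of a matrix over $O$, and the value of this matrix at $\lambda$ has kernel $\Hom_A(Z_\lambda,M)$.

\textbf{Case 1:} $\Hom_{A\otimes O}(Z,M\otimes O)=0$.

Then $Z_\lambda\in\T'\subseteq\T$ for almost all $\lambda$, which gives (1). In the situation of (2), almost all fibres lie in $\T'\cap\W=0$, so $Z=0$.

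\textbf{Case 2:} There is a nonzero morphism $\varphi\colon Z\to S_i\otimes O$.

After dividing by a power of $z$, we may assume that $\varphi_0\ne0$. By \ref{basic} (3), $\varphi_0$ is surjective, with kernel in $\T$. After shrinking $O$, the map $\varphi$ is surjective. Its kernel $Z'$ is then a family of smaller rank with $Z'_0\in\T$, and we have exact sequences
\[
0\to Z'_\lambda\to Z_\lambda\to S_i\to0.
\]
Both statements follow by induction, using for (2) that $\W$ is closed under kernels.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $u$ be a nilpotent endomorphism of a module $N$. If one of $\ker u$ and $\coker u$ lies in $\T$ and the other lies in $\F'$, then both lie in $\W$.
\end{lemma}
\begin{proof}
\textbf{Case 1:} $\coker u\in\T$ and $\ker u\in\F'$.

The modules $u^jN/u^{j+1}N$ are quotients of $\coker u$, and the modules $\ker u^{j+1}/\ker u^j$ embed in $\ker u$. So $N\in\T\cap\F'=\W$, and the result follows because $\W$ is wide.

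\textbf{Case 2:} $\ker u\in\T$ and $\coker u\in\F'$.

Let $c\colon\ker u\to\coker u$ be the natural map. Its image lies in $\T\cap\F'=\W$. By \ref{basic} (3) and (4), $\ker c\in\T$ and $\coker c\in\F'$. On the other hand,
\[
\ker c=\ker u\cap uN,\qquad \coker c=N/(uN+\ker u)\simeq uN/u^2N.
\]
These are the kernel and the cokernel of the restriction of $u$ to $uN$. By induction on $\dim N$, they lie in $\W$. Since $\im c\in\W$, so do $\ker u$ and $\coker u$.
\end{proof}

We can now prove the key property of $\bH$.

\begin{prop}\label{pencil}
Let $X,Y\in\T$ and $f,g\in\Hom_A(X,Y)$. If $f$ is a monomorphism in $\bH$ and $g$ is an epimorphism in $\bH$, then both are isomorphisms in $\bH$.
\end{prop}
\begin{proof}
Let $(a,b)$ be either $(f,g)$ or $(g,f)$, and consider the pencil
\[
a+zb\colon X\otimes O\to Y\otimes O.
\]
Let $Z$ be its kernel, $N$ the $O$-torsion submodule of its cokernel, and $C$ the quotient of the cokernel by $N$. Then $Z$ and $C$ are families. After shrinking $O$, multiplication by $z$ is a nilpotent endomorphism $u$ of the finite dimensional module $N$. For almost all $\lambda$ we have
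\[
Z_\lambda=\ker(a+\lambda b),\qquad C_\lambda=\coker(a+\lambda b).
\]
The image of the pencil is free over $O$, and $\operatorname{Tor}_1^O(N,O/(z))=\ker u$. So reduction modulo $z$ gives exact sequences
\begin{equation}\label{fibres}
0\to Z_0\to\ker a\to\ker u\to0,\qquad 0\to\coker u\to\coker a\to C_0\to0.
\end{equation}
We use \ref{heart} freely.

\textbf{Step 1:} The general member of the pencil is an isomorphism in $\bH$.

Take $a=f$. Since $\ker f\in\F'$, we have $Z_0\in\F'$. By \ref{open} (1), $\ker(f+\lambda g)\in\F'$ for almost all $\lambda$.

Take $a=g$. Since $\ker g\in\T$ and $\coker g\in\W$, the sequences \eqref{fibres} give $\ker u\in\T$ and $\coker u\in\F'$. By \ref{nilpotent}, both lie in $\W$. Hence $C_0\in\W$, and $Z_0\in\T$ by \ref{basic} (3). By \ref{open} (1), $\ker(g+\lambda f)\in\T$ and $\coker(g+\lambda f)\in\W$ for almost all $\lambda$.

For $\lambda\neq0$, the maps $g+\lambda f$ and $f+\lambda^{-1}g$ are proportional. Therefore, for either choice of $(a,b)$, almost all $Z_\lambda$ and $C_\lambda$ lie in $\W$.

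\textbf{Step 2:} $g$ is an isomorphism in $\bH$.

Take $a=g$. We have seen that $Z_0\in\T$ and $\ker u\in\W$. By \ref{open} (2), $Z_0\in\W$, and so $\ker g\in\W$.

\textbf{Step 3:} $f$ is an isomorphism in $\bH$.

Take $a=f$. We have $Z_0\in\F'$, and $C_0\in\T$ as it is a quotient of $Y$. By \ref{open} (2), both lie in $\W$. Applying \ref{basic} (4) and (3) to \eqref{fibres}, we get $\ker u\in\F'$ and $\coker u\in\T$. By \ref{nilpotent} both lie in $\W$, and hence so do $\ker f$ and $\coker f$.
\end{proof}

A subquotient $U/V$ of an object $L$ is called \textit{proper} if $V\ne0$ or $U\ne L$.

\begin{cor}\label{nosubquotient}
No object $L\in\T$ is isomorphic in $\bH$ to a proper subquotient of itself.
\end{cor}
\begin{proof}
Let $U$ be a subobject of $L$ in $\bH$, and let $p\colon U\to L$ be an epimorphism in $\bH$. We must show that the inclusion of $U$ and the map $p$ are both invertible.

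By the construction of a Serre quotient, we may assume that $U$ is a subobject of $L$ in $\cH$, and that $p$ is represented by a morphism $U\to L/L'$ in $\cH$, where $L'\subseteq L$ lies in $\W$. Let $X$ be the pullback in $\cH$ of $U\to L/L'\leftarrow L$. It is a subobject of $L\oplus L$, so $X\in\T$. The projection $X\to U$ is an epimorphism with kernel $L'$, so it is invertible in $\bH$. Under this isomorphism, the two projections $X\to L$ become the inclusion of $U$ and the map $p$. Now apply \ref{pencil}.
\end{proof}

\section{Classification of finite Hom-configurations}\label{secclass}

In the first two subsections we assume that one of the following conditions holds:
\begin{enumerate}
\item[$(H_1)$] $K$ is the algebraic closure of a finite field.
\item[$(H_2)$] Each $S_i$ has only finitely many submodules.
\end{enumerate}

\subsection{Finite length}

In case $(H_2)$, let $k=K$. In case $(H_1)$, let $k\subseteq K$ be a finite field over which $A$, the simple $A$-modules and the $S_i$ are all defined. We mark the chosen $k$-forms, and the categories built from them, with a subscript $k$.

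Extension of scalars commutes with $\Hom$. Hence $\T'_k\cap\F_k=0$, and the results of Section \ref{secheart} hold over $k$, with the same proofs. Extension of scalars also sends each of $\T_k,\F_k,\T'_k,\F'_k$ into the corresponding class over $K$. It therefore commutes with taking torsion submodules, and so it reflects membership in these classes and in $\W$. It follows that we have an exact functor $\bH_k\to\bH$ which sends no nonzero object to zero. In particular, \ref{nosubquotient} holds in $\bH_k$.

Let $\cP$ be the set of all quotient modules of $(S_1)_k,\dots,(S_r)_k$. This is a \textit{finite} subset of $\T_k$.

\begin{lemma}\label{pieces}
Every object of $\bH_k$ has a finite filtration whose factors are isomorphic to objects of $\cP$.
\end{lemma}
\begin{proof}
We omit the subscript $k$. Every object of $\cH$ is an extension of an object of $\T$ by an object $\Sigma Y$, with $Y\in\F\subseteq\F'$. The statement is clear for objects of $\T$, because short exact sequences of modules in $\T$ are exact in $\cH$.

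For $Y\in\F'$, put $Y^*=H^1_\cH(Y)$. By \eqref{cohomology}, $Y^*=\Sigma Y$ when $Y\in\F$, and in general $H^0_\cH(Y)=tY\in\W$. The long exact sequence of $\cH$-cohomology now shows that $Y\mapsto Y^*$ sends short exact sequences of modules in $\F'$ to short exact sequences in $\bH$. So it is enough to consider $Y^*$ for a submodule $Y$ of some $S_i$. In this case we have an exact sequence
\[
S_i\to S_i/Y\to Y^*\to0
\]
in $\cH$, which shows that $Y^*\simeq S_i/Y$ in $\bH$.
\end{proof}

\begin{prop}\label{finitelength}
Every object of $\bH_k$ has finite length.
\end{prop}
\begin{proof}
Otherwise, by \ref{pieces}, some $L_0\in\cP$ has infinite length. Choose a nonzero proper subobject $U$ of $L_0$. One of $U$ and $L_0/U$ has infinite length. By \ref{pieces} again, it has a subquotient $L_1\in\cP$ of infinite length, and $L_1$ is a proper subquotient of $L_0$.

Continuing in this way, we get a sequence $L_0,L_1,\dots$ in $\cP$ in which each term is a proper subquotient of the previous one. Since $\cP$ is finite, $L_i=L_j$ for some $i<j$. This contradicts \ref{nosubquotient}.
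\end{proof}

\subsection{Stability}

A \textit{weight} is a homomorphism $\theta\colon K_0(\md A)\to\mathbb{Z}$. Following King \cite{King}, a module $X$ with $\theta(X)=0$ is $\theta$-\textit{semistable} if $\theta(X')\geq0$ for all its quotients $X'$. A nonzero $\theta$-semistable module is $\theta$-\textit{stable} if the inequality is strict for all proper nonzero quotients. The $\theta$-semistable modules form a wide subcategory, whose simple objects are the $\theta$-stable modules.

\begin{prop}\label{stable}
There is a weight $\theta$ such that every $S_i$ is $\theta$-stable.
\end{prop}
\begin{proof}
By \ref{finitelength}, the length in $\bH_k$ is an additive function on $\cH_k$. As $\cH_k$ is the heart of a bounded $t$-structure and the simple modules are defined over $k$, we have
\[
K_0(\cH_k)=K_0(\md A_k)=K_0(\md A).
\]
So the length defines a weight $\theta$, and $\theta(S_i)=0$. A proper nonzero quotient $X$ of $(S_i)_k$ lies in $\T_k$. It does not lie in $\W_k$, since $(S_i)_k$ is simple there. Hence $\theta(X)>0$. This finishes the proof in case $(H_2)$.

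In case $(H_1)$ we have shown that $\theta(Y)<0$ for every proper nonzero submodule $Y$ of $S_i$ which is defined over $k$. The submodules of $S_i$ on which $\theta$ attains its maximum are closed under sums. The largest one is Galois invariant, hence defined over $k$. So this maximum is $0$, and $S_i$ is $\theta$-semistable. The sum of the $\theta$-stable submodules of $S_i$ is nonzero, Galois invariant and of weight $0$, so it equals $S_i$. Thus $S_i$ is a direct sum of $\theta$-stable modules. Being indecomposable, it is $\theta$-stable.
\end{proof}

\subsection{Rigid objects}

A \textit{two-term complex} is a complex $U=(P^{-1}\to P^0)$ of finitely generated projective modules. It is \textit{rigid} if $\Hom_{\D^b(\md A)}(U,\Sigma U)=0$. We write $|U|$ for the number of its non-isomorphic indecomposable summands in the homotopy category. With $\nu$ the Nakayama functor, put
\[
C_U=H^0U,\qquad E_U=H^{-1}(\nu U),\qquad \J(U)=C_U^\perp\cap{}^\perp E_U.
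\]
For every module $X$ there is an exact sequence
\[
0\to\Hom_A(C_U,X)\to\Hom_A(P^0,X)\to\Hom_A(P^{-1},X)\to D\Hom_A(X,E_U)\to0.
\]
So the weight $[U]=\dim\Hom_A(P^0,-)-\dim\Hom_A(P^{-1},-)$ vanishes on $\J(U)$. Taking $X=C_U$, we also see that $U$ is rigid if and only if $\Hom_A(C_U,E_U)=0$.

We will need the following known results.
\begin{enumerate}
\item[$(R_1)$] If $X$ is $\theta$-semistable, there is a two-term complex $U$ such that $[U]$ is a positive multiple of $\theta$ and $X\in\J(U)$ (\cite[Theorem 1.5]{AI}, and independently \cite{Fei}).
\item[$(R_2)$] Let $U$ be rigid. Then $\T_U=\Fac C_U$ and $\bT_U={}^\perp E_U$ are functorially finite torsion classes, with $\T_U\subseteq\bT_U$ and $\T_U^\perp=C_U^\perp$. If $U$ is basic, it is determined by these two classes (\cite{AIR}, \cite[Lemma 2.3]{AI}). The category $\J(U)$ is wide, and it is equivalent to the module category of a finite dimensional algebra with $n-|U|$ simple modules (\cite{Jasso,DIRRT}).
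\item[$(R_3)$] A rigid two-term complex $V$ is maximal rigid if and only if $|V|=n$. Mutation of $V$ at an indecomposable summand makes $\T_V$ strictly smaller or strictly larger; we call the summand a \textit{descent} or an \textit{ascent} accordingly. A rigid $U$ is a summand of basic maximal rigid objects $U^+$ and $U^-$ with $\T_{U^+}=\bT_U$ and $\T_{U^-}=\T_U$, up to multiplicities. Every other maximal rigid completion of $U$ has its torsion class between these two (\cite{AIR}).
\item[$(R_4)$] For $V$ maximal rigid, there is a unique semibrick $\cL(V)$ generating $\T_V$, and a unique semibrick $\R(V)$ cogenerating $\T_V^\perp$. Their cardinalities are the numbers of descents and ascents of $V$, respectively. The dimension vectors of $\cL(V)$ form part of a basis of $K_0(\md A)$ (\cite{As1,KY}). For $U$ rigid, the simple objects of $\J(U)$ belong to $\cL(U^+)$ and to $\R(U^-)$ (\cite{AP}).
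\end{enumerate}

\begin{thm}\label{main}
Let $\cS$ be a finite Hom-configuration of $\md A$ satisfying $(H_1)$ or $(H_2)$. Then there is a unique basic rigid two-term complex $U$ such that
\[
\T_U={}^\perp\cS\qquad\text{and}\qquad\bT_U=\Filt\Fac\cS,
\]
and $\cS$ is the set of simple objects of $\J(U)$. In particular:
\begin{enumerate}
\item The torsion class generated by $\cS$ and the torsion-free class cogenerated by $\cS$ are functorially finite.
\item The dimension vectors of the members of $\cS$ form part of a basis of $K_0(\md A)$.
\item $|\cS|=n-|U|\leq n$, with equality only for the set of simple modules.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\theta$ be as in \ref{stable}. By $(R_1)$, there is a two-term complex $U$ with $M\in\J(U)$, such that $[U]$ is a positive multiple of $\theta$. We have $C_U\in\T'$ and $E_U\in\F$. The image of any morphism $C_U\to E_U$ therefore lies in $\T'\cap\F=0$. So $U$ is rigid.

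Since $\theta$ vanishes on $\J(U)$, the $\theta$-stable modules $S_i$ are simple in $\J(U)$. The simple objects of $\J(U)$ form a semibrick, which must equal $\cS$ by maximality. Hence $\J(U)=\W$.

Next, $\T_U\subseteq\T'\subseteq\T\subseteq\bT_U$. Let $X\in\bT_U$, and let $\overline X$ be the quotient of $X$ by its largest submodule in $\T_U$. Then $\overline X\in\bT_U\cap C_U^\perp=\W$. It follows that $X\in\T$, and so $\bT_U=\T$. If moreover $X\in\T'$, then $\overline X\in\T'\cap\W=0$, and so $\T_U=\T'$.

We may now replace $U$ by the basic complex with the same indecomposable summands. Uniqueness and (1) follow from $(R_2)$, as the torsion-free class of a functorially finite torsion class is functorially finite (see \cite{AIR}). By $(R_4)$ we have $\cS=\cL(U^+)$, which gives (2). The formula in (3) is part of $(R_2)$, and $U=0$ gives $\J(U)=\md A$.
\end{proof}

It remains to say which rigid objects occur.

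\begin{definition}
A basic rigid two-term complex $U$ is \textit{balanced} if each of its indecomposable summands is an ascent of $U^+$ and a descent of $U^-$.
\end{definition}

\begin{thm}\label{bijection}
Let $K$ be the algebraic closure of a finite field. Sending $U$ to the set of simple objects of $\J(U)$ gives a bijection between the isomorphism classes of balanced rigid two-term complexes and the finite Hom-configurations of $\md A$.
\end{thm}
\begin{proof}
Let $U$ be basic and rigid, and let $\cS_U$ be the set of simple objects of $\J(U)$. By $(R_3)$, the $n-|U|$ summands of $U^+$ outside $U$ are descents, and the $n-|U|$ summands of $U^-$ outside $U$ are ascents. Hence, by $(R_2)$ and $(R_4)$, $U$ is balanced if and only if $\cL(U^+)=\cS_U=\R(U^-)$. Equivalently,
\begin{equation}\label{balanced}
\bT_U=\Filt\Fac\cS_U\qquad\text{and}\qquad\T_U={}^\perp\cS_U.
\end{equation}
If \eqref{balanced} holds, then ${}^\perp\cS_U\cap\cS_U^\perp=\T_U\cap\bT_U^{\perp}=0$, so $\cS_U$ is a Hom-configuration. Also, $\cS_U$ then determines $U$ by $(R_2)$. Finally, \ref{main} says that every finite Hom-configuration is of the form $\cS_U$ for some $U$ satisfying \eqref{balanced}.
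\end{proof}

\begin{remark}
The assumptions $(H_1)$ and $(H_2)$ were needed only to prove \ref{stable}. Over any algebraically closed field, the map in \ref{bijection} is therefore a bijection onto the finite Hom-configurations whose members are stable for a common weight. We leave open whether this condition is automatic in general.
\end{remark}

\subsection{Example.}
Let $A$ be the path algebra of the linearly oriented quiver of type $A_3$, and write $[i,j]$ for the indecomposable module with support $\{i,\dots,j\}$. There are four Hom-configurations:
\[
\{[1,1],[2,2],[3,3]\},\quad\{[1,2],[3,3]\},\quad\{[1,1],[2,3]\},\quad\{[1,3],[2,2]\}.
\]
The first corresponds to $U=0$, and the other three to indecomposable balanced complexes. So the number of members is not constant.

For the Kronecker quiver, the finite Hom-configurations are the set of simple modules and the singletons consisting of a non-simple indecomposable preprojective or preinjective module. The simple regular modules form an infinite Hom-configuration, which generates a torsion class that is not functorially finite.

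\section{Extending semibricks}\label{secextend}

By Zorn's lemma, every semibrick is contained in a Hom-configuration. The classification shows that there is often no finite choice.

\begin{cor}\label{infinite}
Let $K$ be the algebraic closure of a finite field, and let $\X$ be a finite semibrick. Suppose that one of the following holds:
\begin{enumerate}
\item The dimension vectors of $\X$ are linearly dependent. This is the case if $|\X|>n$.
\item There is no weight for which all the members of $\X$ are stable.
\item $\Filt\X$ is not equivalent to the module category of a finite dimensional algebra.
\end{enumerate}
Then every Hom-configuration containing $\X$ is infinite. In particular, $\X$ extends to an infinite semibrick.
\end{cor}
\begin{proof}
Suppose that $\X$ is contained in a finite Hom-configuration $\cS$. Then (1) fails by \ref{main}, and (2) fails by \ref{stable}. Moreover, $\Filt\X$ is a Serre subcategory of $\Filt\cS=\J(U)$, which is a module category by $(R_2)$. So $\Filt\X$ is equivalent to the module category of a factor algebra, and (3) fails.
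\end{proof}

\begin{ex}
The following algebras appear in \cite{MP}. Take $m\geq4$ arrows $\alpha_i\colon1\to2$ and $m$ arrows $\beta_i\colon2\to3$, with relations $\beta_j\alpha_i=0$ for $i\ne j$. Let $X_i$ be the module of dimension vector $(1,1,1)$ on which $\alpha_i$ and $\beta_i$ act as the identity and the other arrows act as zero. The $X_i$ form a semibrick with no extensions, so each has an open orbit, and the necessary condition of \cite{As2} is satisfied. Nevertheless, over the algebraic closure of a finite field, \ref{infinite} shows that no two of them lie in a common finite Hom-configuration.
\end{ex}

\end{document}
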